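\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{hyperref}

\newcommand{\Haus}{\dim_{\mathrm{H}}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\calA}{\mathcal{A}}
\DeclareMathOperator{\diam}{diam}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title[A short proof of finiteness on PS sequences]{A short proof of finiteness for linear equations on Piatetski-Shapiro sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11D04, 11K55}
\keywords{Piatetski-Shapiro sequence, Hausdorff dimension, linear equation, arithmetic progression, convexity}

\begin{abstract}
Let $\PS(\alpha)$ be the set of the integers $\lfloor m^\alpha\rfloor$ $(m=1,2,\ldots)$, and let $a_1,\ldots,a_n>0$. Saito proved two upper bounds for the Hausdorff dimension of the set of $\alpha\in[s,t]$ for which $y=a_1x_1+\cdots+a_nx_n$ has infinitely many non-trivial solutions in $\PS(\alpha)$. We derive both in about two pages from Taylor's formula for a convex function. This recovers his theorem that $x+y=z$ has finitely many solutions in $\PS(\alpha)$ for almost every $\alpha>3$. For $n\geq2$, the proof also lowers his general bound from $3n/(s-4)$ to $2(n+1)/s$. A brief further argument shows that $\PS(\alpha)$ contains finitely many three-term arithmetic progressions for almost every $\alpha>3$, which was known for almost every $\alpha>10$.
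\end{abstract}

\maketitle

\section{Introduction}

Write $\mathbb{N}=\{1,2,\ldots\}$, and denote by $\lfloor x\rfloor$ the largest integer not exceeding $x$. For $\alpha>1$, put $\PS(\alpha)=\{\lfloor m^\alpha\rfloor\colon m\in\mathbb{N}\}$. When $\alpha$ is not an integer, the elements of this set form a \textit{Piatetski-Shapiro sequence}. Given real numbers $a_1,\ldots,a_n>0$, we ask for which $\alpha$ the equation
\begin{equation}\label{eq-main}
y=a_1x_1+\cdots+a_nx_n
\end{equation}
has infinitely many solutions in $\PS(\alpha)$.

The metric study of such problems goes back to Glasscock \cite{Glasscock17,Glasscock20}. He considered equations $y=ax+b$, with $a\notin\{0,1\}$, that have infinitely many solutions in $\mathbb{N}$. He proved that the number of solutions in $\PS(\alpha)$ is infinite for almost every $\alpha\in(1,2)$ and finite for almost every $\alpha>2$. He then asked about three variables. The metric form of his question reads as follows.

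\begin{question}[{\cite[Question~6]{Glasscock17}}]\label{question}
Is there a threshold such that the number of solutions of $x+y=z$ in $\PS(\alpha)$ is infinite for almost every $\alpha>1$ below it, and finite for almost every $\alpha$ above it?
\end{question}

Such a threshold must be at least $2$, by a result of Frantzikinakis and Wierdl \cite[Proposition~5.1]{FW}. Exceptional exponents cannot be avoided: Matsusaka and Saito \cite[Corollary~1.2]{MS} found, in each open subinterval of $(2,\infty)$, uncountably many $\alpha$ with infinitely many solutions. Saito showed that the threshold, if it exists, is at most $3$.

\begin{theorem}[{Saito \cite[Theorem~1.1]{Saito26}}]\label{thm-sum}
The set of $\alpha>3$ for which $x+y=z$ has infinitely many solutions in $\PS(\alpha)$ has Lebesgue measure zero.
\end{theorem}

He also proved that $\PS(\alpha)$ contains finitely many three-term arithmetic progressions for almost every $\alpha>10$ \cite[Theorem~1.2]{Saito26}. The two results are special cases of his two dimension estimates for \eqref{eq-main}. The purpose of this article is to give one short proof of both estimates. With a little more work, the method also replaces $10$ by $3$.

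\begin{theorem}\label{thm-AP}
The set of $\alpha>3$ for which $\PS(\alpha)$ contains infinitely many non-constant three-term arithmetic progressions has Lebesgue measure zero.
\end{theorem}

There are infinitely many such progressions for every $\alpha\in(1,2)$ \cite[Proposition~5.1]{FW}, and for uncountably many $\alpha$ in each open subinterval of $(2,\infty)$ \cite[Corollary~1.3]{MS}. A heuristic of Yoshida \cite{Yoshida} predicts infinitely many for $2<\alpha<3$ as well. The number $3$ in Theorem~\ref{thm-AP} is therefore expected to be optimal. We do not prove this, nor do we settle Question~\ref{question}.

\begin{notation}
The index $j$ runs over $\{1,\ldots,n\}$, and $S=a_1+\cdots+a_n$. The formulas $X=O(Y)$, $X\ll Y$ and $Y\gg X$ all mean that $|X|\leq CY$ for a constant $C>0$, and $X\asymp Y$ means $X\ll Y\ll X$. These constants, and the meaning of ``sufficiently large'', may depend only on $n,a_1,\ldots,a_n$ and on the parameters $s,t,\sigma,\tau$ below.
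\end{notation}

\section{General Results}

Call a solution of \eqref{eq-main} \textit{non-trivial} if $y,x_1,\ldots,x_n$ are not all equal. This is automatic unless $S=1$. For $1<s<t$, let $\calA(s,t)$ be the set of $\alpha\in[s,t]$ such that \eqref{eq-main} has infinitely many non-trivial solutions in $\PS(\alpha)^{n+1}$. We write $\Haus$ for the Hausdorff dimension.

\begin{theorem}[{Saito \cite[Theorem~2.1]{Saito26}}]\label{thm-special}
If $\min_j a_j\geq1$ or $S<1$, then
\[
\Haus\calA(s,t)\leq (n+1)/s\qquad(n+1<s<t).
\]
\end{theorem}

\begin{theorem}\label{thm-general}
For arbitrary $a_1,\ldots,a_n>0$,
\[
\Haus\calA(s,t)\leq 2(n+1)/s\qquad(2(n+1)<s<t).
\]
\end{theorem}

Saito's estimate for arbitrary positive coefficients \cite[Theorem~2.2]{Saito26} is
\begin{equation}\label{eq-Saito}
\Haus\calA(s,t)\leq 3n/(s-4)\qquad(3n+4<s<t).
\end{equation}
For $n\geq2$, this follows from Theorem~\ref{thm-general}, because $2(n+1)\leq3n$. For $n=1$, every $a_1>0$ satisfies the hypothesis of Theorem~\ref{thm-special}, and $2/s<3/(s-4)$. So these two theorems contain both of Saito's estimates. The next one is an addition to them.

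\begin{theorem}\label{thm-invariant}
If $S=1$, then
\[
\Haus\calA(s,t)\leq (n+1)/s\qquad(n+1<s<t).
\]
\end{theorem}

In each theorem the bound is less than $1$, so $\calA(s,t)$ is a Lebesgue null set. Taking a countable union of intervals $[s,t]$, we see that \eqref{eq-main} has finitely many non-trivial solutions for almost every $\alpha>2(n+1)$. If $\min_j a_j\geq1$ or $S\leq1$, the same holds for almost every $\alpha>n+1$. The choices $(a_1,a_2)=(1,1)$ and $(1/2,1/2)$ give Theorems~\ref{thm-sum} and~\ref{thm-AP}.

The only earlier proof of Theorem~\ref{thm-special} and \eqref{eq-Saito} known to us is Saito's, and we keep its starting point. The exponents are covered by one set for each tuple of indices $(q_1,\ldots,q_n;r)$, and this set is studied through the convex function $E(u)=\sum_j a_j(q_j/r)^u$. Lower bounds for $|E'|$ and $E''$ in terms of one coordinate, the use of $E(0)=S$, and Taylor expansion at the minimum of $E$ all occur in individual cases of his proof \cite[Lemmas~5.1, 6.1, 6.2 and 8.4]{Saito26}.

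Two changes shorten the argument. First, we measure everything by the largest $q_j$ different from $r$. We then need neither to reduce to distinct variables nor to sort the tuples by the signs of $q_j-r$. Second, for general coefficients we apply the second-derivative estimate to every tuple. This costs only a factor $2$ in the dimension. It replaces the whole of \cite[Section~8]{Saito26}, which divides the tuples according to the position and the value of the minimum of $E$ and uses a spacing lemma for these values.

\section{Hausdorff dimension}

For $F\subseteq\mathbb{R}$, the number $\Haus F$ is the infimum of those $\sigma>0$ for which $F$ has countable coverings $(U_k)$ with $\sum_k(\diam U_k)^\sigma$ arbitrarily small; see \cite[Chapter~3]{Falconer}. The $U_k$ may be any subsets of $\mathbb{R}$, and $\diam\emptyset=0$. We use the standard Hausdorff--Cantelli lemma.

\begin{lemma}\label{lem-HC}
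Let $\sigma>0$. If $\sum_{k\geq1}(\diam U_k)^\sigma<\infty$ and each point of $F$ lies in $U_k$ for infinitely many $k$, then $\Haus F\leq\sigma$.
\end{lemma}

\begin{proof}
For every $K$, the sets $U_k$ with $k\geq K$ cover $F$, and $\sum_{k\geq K}(\diam U_k)^\sigma\to0$ as $K\to\infty$.
\end{proof}

\section{Construction of Coverings}

Fix $1<s<t$. For $r\in\mathbb{N}$ and $q=(q_1,\ldots,q_n)\in\mathbb{N}^n$, put
\[
J(q;r)=\Bigl\{\alpha\in[s,t]\colon \lfloor r^\alpha\rfloor=\sum_j a_j\lfloor q_j^\alpha\rfloor\Bigr\}.
\]
Call the pair $(q;r)$ \textit{admissible} if $q\neq(r,\ldots,r)$ and $J(q;r)\neq\emptyset$. Every point of $\calA(s,t)$ lies in $J(q;r)$ for infinitely many admissible pairs. To each admissible pair we attach
\[
p=\max\{q_j\colon q_j\neq r\},\qquad d=|p-r|\geq1,\qquad E(u)=\sum_j a_j(q_j/r)^u.
\]
Removing the integer parts and dividing by $r^\alpha$, we get
\begin{equation}\label{eq-near}
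|E(\alpha)-1|\leq(1+S)r^{-s}\qquad(\alpha\in J(q;r)).
\end{equation}

\begin{lemma}\label{lem-size}
Every admissible pair satisfies $p\asymp r$, and hence $d\ll r$. The number of admissible pairs with given $r$ and $d$ is $O(r^{n-1})$.
\end{lemma}

\begin{proof}
For $\alpha\in J(q;r)$, we have
\[
\Bigl(1-\sum_{j\colon q_j=r}a_j\Bigr)\lfloor r^\alpha\rfloor=\sum_{j\colon q_j\neq r}a_j\lfloor q_j^\alpha\rfloor\asymp p^\alpha.
\]
The factor in parentheses is therefore positive. It belongs to a fixed set of at most $2^n$ numbers, so it is $\asymp1$. Thus $(p/r)^\alpha\asymp1$, and $p\asymp r$ since $\alpha>1$. The count follows because one coordinate of $q$ equals $r\pm d$ and all coordinates are at most $\max(p,r)\ll r$.
\end{proof}

By Lemma~\ref{lem-size}, for $0\leq u\leq t$ we have
\begin{equation}\label{eq-term}
(p/r)^u\asymp1\quad\text{and}\quad|\log(p/r)|\geq\frac{d}{\max(p,r)}\gg\frac dr.
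\end{equation}
Keeping only a term with $q_j=p$, we obtain
\begin{equation}\label{eq-second}
E''(u)=\sum_j a_j(q_j/r)^u\bigl(\log(q_j/r)\bigr)^2\gg(d/r)^2\qquad(0\leq u\leq t).
\end{equation}
In particular, $E$ is strictly convex on $[0,t]$. Let $u_0$ be the point where $E$ attains its minimum over $[s,t]$, and cut $J(q;r)$ into
\[
J_0=J_0(q;r)=J(q;r)\cap[s,u_0],\qquad J_1=J_1(q;r)=J(q;r)\cap[u_0,t].
\]
The next lemma is an instance of the classical sublevel set estimates of orders one and two; compare \cite[Section~1]{CCW}.

\begin{lemma}\label{lem-diam}
Let $(q;r)$ be admissible and $i\in\{0,1\}$. Then
\begin{enumerate}
\item[(a)] $\diam J_i\ll r^{1-s/2}/d$;
\item[(b)] $\diam J_i\ll r^{-s}/\mu$ whenever $|E'|\geq\mu>0$ on $J(q;r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha,\alpha'$ be distinct points of $J_i$, with $\alpha$ the one nearer to $u_0$, and put $\delta=|\alpha'-\alpha|$. On $[s,t]$, the function $E$ increases as we move away from $u_0$, so $E'(\alpha)(\alpha'-\alpha)\geq0$. By Taylor's formula and \eqref{eq-near}, there is $\xi\in[s,t]$ with
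\[
|E'(\alpha)|\,\delta+\tfrac12E''(\xi)\,\delta^2=E(\alpha')-E(\alpha)\ll r^{-s}.
\]
Both terms on the left are non-negative. The first gives (b), and the second, with \eqref{eq-second}, gives (a).
\end{proof}

\begin{lemma}\label{lem-sum}
Let $\tau>n+1$. Suppose that $\diam J_i\ll r^{1-\tau}/d$ for $i\in\{0,1\}$ and all admissible pairs with $r$ sufficiently large. Then $\Haus\calA(s,t)\leq(n+1)/\tau$.
\end{lemma}

\begin{proof}
Take $\sigma$ with $(n+1)/\tau<\sigma<1$. For sufficiently large $r$, Lemma~\ref{lem-size} gives
\[
\sum_{q}\sum_{i=0}^1(\diam J_i(q;r))^\sigma\ll r^{n-1}\,r^{(1-\tau)\sigma}\sum_{1\leq d\ll r}d^{-\sigma}\ll r^{n-\tau\sigma},
\]
where $q$ runs over the tuples with $(q;r)$ admissible. The right-hand side is summable over $r$. By Lemma~\ref{lem-size}, the remaining values of $r$ account for only finitely many admissible pairs. Hence Lemma~\ref{lem-HC} yields $\Haus\calA(s,t)\leq\sigma$. Let $\sigma$ decrease to $(n+1)/\tau$.
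\end{proof}

\section{Proof of Theorems~\ref{thm-special} and \ref{thm-general}}

\begin{proof}[Proof of Theorem~\ref{thm-special}]
It is enough to show that $|E'(\alpha)|\gg d/r$ whenever $(q;r)$ is admissible, $r$ is sufficiently large and $\alpha\in J(q;r)$. Indeed, Lemma~\ref{lem-diam}(b) then allows us to apply Lemma~\ref{lem-sum} with $\tau=s$.

If $\min_j a_j\geq1$, then $\lfloor q_j^\alpha\rfloor\leq\lfloor r^\alpha\rfloor$ for every $j$. Since $m\mapsto\lfloor m^\alpha\rfloor$ is strictly increasing on $\mathbb{N}$, we have $q_j\leq r$. So all terms of
\[
-E'(\alpha)=\sum_j a_j(q_j/r)^\alpha\log(r/q_j)
\]
are non-negative, and a term with $q_j=p$ is $\gg d/r$ by \eqref{eq-term}.

If $S<1$, then convexity and \eqref{eq-near} give
\[
\alpha E'(\alpha)\geq E(\alpha)-E(0)=1-S+O(r^{-s}).
\]
Thus $E'(\alpha)\gg1\gg d/r$ for sufficiently large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
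By Lemma~\ref{lem-diam}(a), we may apply Lemma~\ref{lem-sum} with $\tau=s/2$.
\end{proof}

At this point all the theorems of \cite{Saito26} have been proved.

\section{Proof of Theorem~\ref{thm-invariant}}

Let $S=1$ and $n+1<s<t$. If $n=1$, there are no non-trivial solutions, so assume $n\geq2$. Let $(q;r)$ be admissible with $r$ sufficiently large, and let $\alpha\in J(q;r)$. Our lower bound for $E'(\alpha)$ will be weaker than before when $d$ is small, but there are also fewer pairs with small $d$.

Since $E(0)=1$, Taylor's formula at $\alpha$ gives, for some $\xi\in(0,\alpha)$,
\[
\alpha E'(\alpha)=E(\alpha)-1+\tfrac12\alpha^2E''(\xi).
\]
The last term is $\gg(d/r)^2\geq r^{-2}$ by \eqref{eq-second}, while $E(\alpha)-1=O(r^{-s})$ and $s>2$. Therefore $E'(\alpha)\gg(d/r)^2$, and Lemma~\ref{lem-diam}(b) gives
\begin{equation}\label{eq-invariant}
\diam J_i\ll r^{2-s}/d^2\qquad(i=0,1).
\end{equation}

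To count the pairs, put $w_j=(q_j/r)^\alpha-1$. From $q_j\leq r+d$ and $d\ll r$, we get $w_j\leq(1+d/r)^t-1\leq Cd/r$ for all $j$, where $C>0$ is a constant. On the other hand, $\sum_j a_jw_j=E(\alpha)-1$, so \eqref{eq-near} gives
\[
a_jw_j=E(\alpha)-1-\sum_{k\neq j}a_kw_k\geq-2r^{-s}-Cd/r.
\]
Hence $|w_j|\ll d/r$. As $\alpha>1$, we have $|q_j/r-1|\leq|w_j|$, and thus $|q_j-r|\ll d$ for all $j$. One coordinate of $q$ equals $r\pm d$, so there are only $O(d^{n-1})$ admissible pairs with given $r$ and $d$.

Now take $\sigma$ with $(n+1)/s<\sigma<1$. Since $n-1-2\sigma>-1$, this count and \eqref{eq-invariant} give
\[
\sum_{q}\sum_{i=0}^1(\diam J_i(q;r))^\sigma\ll r^{(2-s)\sigma}\sum_{1\leq d\ll r}d^{\,n-1-2\sigma}\ll r^{n-s\sigma},
\]
where $q$ again runs over the tuples with $(q;r)$ admissible. This is summable over $r$, and small $r$ contribute finitely many terms. By Lemma~\ref{lem-HC}, $\Haus\calA(s,t)\leq\sigma$. Letting $\sigma$ decrease to $(n+1)/s$ completes the proof.\qed

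\end{document}
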